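\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\act}{\triangleright}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\tEC}{\mathtt{E}_{\cC}}
\newcommand{\tEM}{\mathtt{E}_{\cM}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\FdVec}{\mathsf{FdVec}}

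\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{remark}[equation]{Remark}

\title[Nondegenerate module categories via the Yoneda lemma]
{Nondegenerate module categories\\ via the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walton and Yadav (2024) proved that an exact, indecomposable braided module category over a braided finite tensor category is nondegenerate precisely when it is factorizable. We give a short proof of their theorem. The Yoneda lemma computes the endomorphisms of two functors to vector spaces, and factorizability says that a certain linear map between the two answers is bijective. That map is induced by the morphism defining nondegeneracy. Neither a monadicity theorem nor the theory of Hopf monads is needed.
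\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Braided module categories govern tangles in a solid torus \cite{Bro13}, and they arise from quantum symmetric pairs \cite{Kol20} and quantum character varieties \cite{BZBJ18}. For a braided finite tensor category, Shimizu \cite[Theorem~1.1]{Shi19} showed that nondegeneracy, which is the invertibility of a morphism, is equivalent to factorizability, which is the invertibility of a functor. Walton and Yadav \cite{WY} extended both notions, and their equivalence, to braided module categories. The purpose of this article is to give a simpler proof of that result.

\smallskip

Let $\cC$ be a braided finite tensor category over an algebraically closed field $\kk$, and let $\cM$ be a braided finite left $\cC$-module category. Write $\cD$ for the category of right exact $\cC$-module endofunctors of $\cM$, and $\cE_\cC(\cM)$ for the reflective center of Laugwitz, Walton, and Yakimov \cite{LWY}. The braiding of $\cM$ gives rise to the two conditions below [Definitions~\ref{def:fact} and~\ref{def:nondeg}].

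\smallskip

\begin{itemize}
\item $\cM$ is {\it nondegenerate} if the canonical morphism $\theta_\cM$ from $\tC = \int^{X \in \cC} X^* \otimes X$ to $\tEM = \int_{M \in \cM} \iHom(M,M)$ is an isomorphism.

\smallskip

\item $\cM$ is {\it factorizable} if the canonical functor $G_\cM: \cM \boxtimes \cD \to \cE_\cC(\cM)$, which lifts $M \boxtimes F \mapsto F(M)$, is an equivalence.
\end{itemize}

\begin{theorem}[Theorem~\ref{thm:main}; {\cite[Theorem~5.12]{WY}}]
Suppose that $\cM$ is nonzero, exact, and indecomposable. Then $\cM$ is nondegenerate if and only if it is factorizable. \qed
\end{theorem}

For the proof, we pick a projective generator $P$ of $\cM$, and regard $\Phi = \Hom_\cM(P,-)$ as a functor from $\cE_\cC(\cM)$ to vector spaces. By Morita theory, $G_\cM$ is an equivalence exactly when the bottom arrow of the square below is bijective [Lemma~\ref{lem:Morita}].
\begin{equation} \label{eq:square}
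\vcenter{
\xymatrix@C=8pc@R=1.6pc{
\Hom_\cM(P,\, \tC \act P)
\ar[r]^{t \; \mapsto \; (\theta_\cM \act P)\, t}
\ar[d]_{\alpha}^{\sim}
&
\Hom_\cM(P,\, \tEM \act P)
\ar[d]^{\beta}_{\sim}
\\
\End(\Phi)
\ar[r]^{\tau \; \mapsto \; \tau G_\cM}
&
\End(\Phi G_\cM)
}}
\end{equation}
The top arrow is bijective exactly when $\theta_\cM$ is invertible [Lemma~\ref{lem:T}]. Both vertical bijections come from the Yoneda lemma [Propositions~\ref{prop:alpha} and~\ref{prop:beta}]. The main point is the right one: for fixed $M$, the functor $F \mapsto \Hom_\cM(P,F(M))$ on $\cD$ is represented by $\iHom(M,-) \act P$, and so
\[
\End(\Phi G_\cM) \; \cong \; \textstyle \int_{M \in \cM} \Hom_\cM\bigl(P,\, \iHom(M,M) \act P\bigr) \; \cong \; \Hom_\cM(P,\, \tEM \act P).
\]

\smallskip

The only earlier proof that we know of is the one in \cite{WY}. There, $\cM \boxtimes \cD$ is identified with the category of $\tEM$-modules in $\cM$ by composing three equivalences \cite[$\S\S$4.2--4.4]{WY}. One of them is a monadicity result, $\Fun(\cM,\cM) \simeq \Mod\text{-}\tEM(\cC)$, which rests on Beck's theorem, on Shimizu's analysis of the action functor \cite{Shi20}, and on the structure theory of Hopf monads. The module structure is then followed through relative tensor products, and $G_\cM$ is recognized as restriction along $\theta_\cM$. The displayed computation replaces all of this. We never use the algebra structure of $\tEM$, so we also do not need to know that $\theta_\cM$ is an algebra map. No result of \cite{WY} is assumed, and neither is Shimizu's theorem.

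\smallskip

Several ingredients are due to others. Testing an equivalence on the algebras or monads attached to forgetful functors is classical, and is used for nondegeneracy in \cite[$\S$3]{Shi19} and \cite[Proposition~3.19]{BJSS21}, as well as in \cite{WY}. The functors $\iHom(M,-) \act P$ are familiar from the Etingof--Ostrik theory of dual tensor categories \cite[$\S$3]{EO04}. The description of $\cE_\cC(\cM)$ by $\tC$-modules [Lemma~\ref{lem:modules}] appears in \cite[$\S$4.5]{WY} and in work of Schauenburg \cite{Sch25}, who also observed that rigidity makes reflections invertible; compare \cite{BZBJ18}. We prove it here for completeness. Our contribution is the direct computation of $\End(\Phi G_\cM)$, and the reduction of the theorem to it.


\section{Preliminaries on braided module categories}

This section collects the standard facts that we use on finite categories [$\S$\ref{ss:finite}], exact module categories [$\S$\ref{ss:exact}], and (co)ends [$\S$\ref{ss:ends}]. It then states the two conditions to be compared [$\S$\ref{ss:defs}]. Categories and functors are $\kk$-linear, and monoidal and module categories are taken to be strict. We often write an object in place of its identity morphism.

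\subsection{Finite categories} \label{ss:finite}
A category is {\it finite} if it is equivalent to the category $A\text{-}\mathsf{FdMod}$ of finite-dimensional modules over a finite-dimensional algebra $A$. An exact functor between finite categories that kills no simple object is faithful and reflects isomorphisms. The following facts about finite categories $\cA$ and $\cB$ are in \cite[$\S\S$1.8, 1.11]{EGNO15}.

\begin{enumerate}[(F1)]
\item An exact faithful functor $\Phi: \cA \to \FdVec$ induces an equivalence $\cA \to \End(\Phi)\text{-}\mathsf{FdMod}$.

\smallskip

\item The Deligne product $\cA \boxtimes \cB$ is finite, and its simple objects are the products $S \boxtimes S'$ of simple objects. Restriction along $\boxtimes$ is an equivalence from right exact functors on $\cA \boxtimes \cB$ to bifunctors that are right exact in each variable. If the bifunctor is exact in each variable, then the functor is exact.
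\end{enumerate}

\begin{lemma} \label{lem:Morita}
Let $G: \cA \to \cB$ be a functor between finite categories, and let $\Phi: \cB \to \FdVec$ be such that $\Phi$ and $\Phi G$ are exact and faithful. Then $G$ is an equivalence if and only if the algebra map $\End(\Phi) \to \End(\Phi G)$, $\tau \mapsto \tau G$, is bijective.
\end{lemma}

\begin{proof}
Precomposition with an equivalence is bijective on natural transformations. Conversely, (F1) identifies $G$ with restriction of scalars along the given algebra map, and this is an equivalence when the map is bijective.
\end{proof}

\subsection{Exact module categories} \label{ss:exact}
The setting below is that of \cite[Hypothesis~5.1]{WY}; module braidings are recalled in $\S$\ref{ss:defs}.

\begin{hypothesis} \label{hyp}
From now on:
\begin{enumerate}[(a)]
\item $(\cC, \otimes, \one, c)$ is a braided finite tensor category;
\item $(\cM, \act, e)$ is a braided finite left $\cC$-module category that is nonzero, exact, and indecomposable.
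\end{enumerate}
\end{hypothesis}

Left duals come with $\ev_X: X^* \otimes X \to \one$ and $\coev_X: \one \to X \otimes X^*$, which make $(X^* \act -)$ left adjoint to $(X \act -)$. The action is exact in each variable. Let $\cD := \Fun_{\cC|}(\cM,\cM)$ be the category of right exact $\cC$-module endofunctors $F = (F,s)$ of $\cM$, with constraints $s_{X,M}: F(X \act M) \to X \act F(M)$. The next facts are in \cite[$\S$3]{EO04} and \cite[$\S\S$7.6, 7.9, 7.11]{EGNO15}.

\begin{enumerate}[(F1), start=3]
\item The functor $(- \act M): \cC \to \cM$ has a right adjoint $\iHom(M,-)$. The counit $\varepsilon_{M,N}: \iHom(M,N) \act M \to N$ is natural in $N$ and dinatural in $M$. The morphisms $b: Y \otimes \iHom(M,N) \to \iHom(M, Y \act N)$ adjoint to $Y \act \varepsilon_{M,N}$ are invertible. They make $\iHom(M,-)$ a module functor, for which the unit and counit are module transformations.

\smallskip

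\item Every module functor out of $\cM$ is exact. The category $\cD$ is finite, and its kernels and cokernels are formed objectwise.

\smallskip

\item If $M \neq 0$, then each simple object of $\cM$ is a subquotient of $X \act M$ for some $X \in \cC$.
\end{enumerate}

\smallskip

For $F \in \cD$ and $f: X \act M \to Y \act M$, put
\[
f^F := s_{Y,M} \, F(f) \, s_{X,M}^{-1}: \; X \act F(M) \to Y \act F(M).
\]
The naturality and the axioms of $s$ give, for objects $Z$ and morphisms $h$ of $\cC$:
\begin{equation} \label{eq:transport}
(f f')^F = f^F f'^F, \qquad (h \act M)^F = h \act F(M), \qquad (Z \act f)^F = Z \act f^F.
\end{equation}

\subsection{(Co)ends} \label{ss:ends}
The ends $\tEC := \int_{X \in \cC} X \otimes X^*$ and $\tEM := \int_{M \in \cM} \iHom(M,M)$ exist in $\cC$ \cite[Theorem~3.4]{Shi20}. We denote their projections by $\pi_\cC(X)$ and $\pi_\cM(M)$, and set
\[
a_M := \varepsilon_{M,M} \, (\pi_\cM(M) \act M): \; \tEM \act M \to M.
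\]

Since duality is an anti-equivalence, $\tC := \tEC^*$ is the coend $\int^{X \in \cC} X^* \otimes X$, with structure morphisms $\iota(X): X^* \otimes X \to \tC$ determined by $\iota(X^*) = \pi_\cC(X)^*$. By Lyubashenko and Majid \cite{Lyu95, Maj93}, it is an algebra in $\cC$ with unit $\iota(\one)$ and with product $m$ given by
\begin{equation} \label{eq:product}
m \, \bigl(\iota(Y) \otimes \iota(X)\bigr) = \iota(X \otimes Y) \, (Y^* \otimes c_{Y, X^* \otimes X}).
\end{equation}
(Associativity holds because both bracketings of $\iota(Z) \otimes \iota(Y) \otimes \iota(X)$ yield $\iota(X \otimes Y \otimes Z)$ composed with the same braid.) A {\it $\tC$-module in $\cM$} is an object $N$ with an associative and unital action $\xi: \tC \act N \to N$.

\subsection{Factorizability and nondegeneracy} \label{ss:defs}
We follow \cite{LWY} and \cite[$\S\S$5.1, 5.2]{WY}. A {\it reflection} on $N \in \cM$ is a natural isomorphism $r = \{r_X: X \act N \to X \act N\}_{X \in \cC}$ satisfying
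\begin{equation} \label{eq:reflection}
r_{X \otimes Y} = (X \act r_Y) \, (c_{Y,X} \act N) \, (Y \act r_X) \, (c_{Y,X}^{-1} \act N).
\end{equation}
The pairs $(N,r)$, with the morphisms of $\cM$ that commute with the reflections, form the {\it reflective center} $\cE_\cC(\cM)$. The {\it braiding} of $\cM$ is a natural automorphism $e_{X,M}$ of $X \act M$ such that each $e_{-,M}$ is a reflection on $M$, and
\begin{equation} \label{eq:braiding}
e_{X, Y \act M} = (c_{Y,X} \act M) \, (Y \act e_{X,M}) \, (c_{X,Y} \act M).
\end{equation}
By \eqref{eq:transport}, $(e_{-,M})^F$ is a reflection on $F(M)$ for each $F \in \cD$.

\begin{definition} \label{def:fact}
The module category $\cM$ is {\it factorizable} if the right exact functor
\[
G_\cM: \cM \boxtimes \cD \to \cE_\cC(\cM), \qquad M \boxtimes F \mapsto \bigl(F(M), \, (e_{-,M})^F\bigr),
\]
is an equivalence of categories.
\end{definition}

Next, let $u_M: \one \to \iHom(M,M)$ be adjoint to $\id_M$, and let $\widetilde{e}_{Y,M} := b^{-1} \, \iHom(M, e_{Y,M}) \, b$ be the automorphism of $Y \otimes \iHom(M,M)$ induced by $e_{Y,M}$. The {\it universal copairing} $\omega_\cM: \one \to \tEC \otimes \tEM$ is determined by
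\begin{equation} \label{eq:omega}
\bigl(\pi_\cC(X) \otimes \pi_\cM(M)\bigr) \, \omega_\cM = (X \otimes \widetilde{e}_{X^*,M}) \, (\coev_X \otimes u_M).
\end{equation}

\begin{definition} \label{def:nondeg}
The module category $\cM$ is {\it nondegenerate} if
\[
\theta_\cM := (\ev_{\tEC} \otimes \tEM) \, (\tEC^* \otimes \omega_\cM): \; \tC = \tEC^* \longrightarrow \tEM
\]
is an isomorphism in $\cC$.
\end{definition}


\section{Endomorphisms of two functors to vector spaces}

Here we introduce a functor that detects isomorphisms in $\cC$ [$\S$\ref{ss:T}], and then construct the bijections $\alpha$ [$\S$\ref{ss:alpha}] and $\beta$ [$\S$\ref{ss:beta}] of \eqref{eq:square}. Fix a projective generator $P$ of $\cM$, and set
\[
\begin{array}{ll}
T: \cC \to \FdVec, & \quad Z \mapsto \Hom_\cM(P, \, Z \act P),\\[.3pc]
\Phi: \cE_\cC(\cM) \to \FdVec, & \quad (N,r) \mapsto \Hom_\cM(P,N).
\end{array}
\]

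\subsection{Detecting isomorphisms} \label{ss:T}

\begin{lemma} \label{lem:T}
The functor $T$ preserves ends and reflects isomorphisms.
\end{lemma}

\begin{proof}
It preserves ends because it is representable:
\[
T(Z) \; \cong \; \Hom_\cM(Z^* \act P, P) \; \cong \; \Hom_\cC\bigl(Z^*, \iHom(P,P)\bigr) \; \cong \; \Hom_\cC\bigl({}^*\iHom(P,P), Z\bigr).
\]
It is exact because $P$ is projective. If $Z \neq 0$, then $\ev_Z$ is epic, so $Z^* \act (Z \act P)$ surjects onto $P \neq 0$. Hence $Z \act P \neq 0$, and so $T(Z) \neq 0$. Thus $T$ reflects isomorphisms.
\end{proof}

\subsection{The reflective center} \label{ss:alpha}

\begin{lemma} \label{lem:modules}
The category $\cE_\cC(\cM)$ is isomorphic to the category of $\tC$-modules in $\cM$. Here, $(N,r)$ corresponds to $(N,\xi)$ when, for all $X \in \cC$:
\begin{equation} \label{eq:xi}
\xi \, (\iota(X) \act N) = (\ev_X \act N) \, (X^* \act r_X).
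\end{equation}
\end{lemma}

\begin{proof}
By duality, natural families $X \act N \to X \act N'$ correspond to dinatural families $X^* \otimes X \act N \to N'$. These correspond to morphisms $\tC \act N \to N'$, as the left adjoint $(- \act N)$ preserves coends. So \eqref{eq:xi} is a bijection between all natural families $r$ and all morphisms $\xi$, and a morphism of $\cM$ commutes with the former exactly when it commutes with the latter. It remains to match the axioms.

The two sides of the associative law for $\xi$ are determined by their composites with the morphisms $\iota(Y) \otimes \iota(X) \act N$. Omit identity factors, and write $r'_{X,Y}$ for the right side of \eqref{eq:reflection}. By \eqref{eq:product}, the composite for $\xi \, (m \act N)$ is $\ev_{X \otimes Y} \; r_{X \otimes Y} \; c_{Y, X^* \otimes X}$. The composite for $\xi \, (\tC \act \xi)$ is
\begin{align*}
\ev_Y \; r_Y \; \ev_X \; r_X
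&= \ev_Y \; r_Y \; \ev_X \; c_{Y,X} \; c_{Y,X^*} \; r_X
&& \text{(naturality of $c$, hexagon)}\\
&= \ev_Y \; \ev_X \; r_Y \; c_{Y,X} \; r_X \; c_{Y,X^*}
&& \text{(interchange law)}\\
&= \ev_{X \otimes Y} \; r'_{X,Y} \; c_{Y, X^* \otimes X}
&& \text{(hexagon).}
\end{align*}
Cancelling the braiding and using duality, we see that $\xi$ is associative if and only if \eqref{eq:reflection} holds. Also, $\xi$ is unital if and only if $r_\one = \id_N$.

Finally, assume \eqref{eq:reflection}. Then $r_\one = r_\one^2$, so an invertible $r$ has $r_\one = \id_N$. Conversely, if $r_\one = \id_N$, then naturality and \eqref{eq:reflection} give
\[
\coev_X \act N \; = \; r_{X \otimes X^*} \, (\coev_X \act N) \; = \; (X \act r_{X^*}) \, h
\]
for some morphism $h$. Under $(X^* \act -) \dashv (X \act -)$, this says that $r_{X^*}$ has a right inverse. So $r_{X^*}$ is invertible, as $X^* \act N$ has finite length. Every object is isomorphic to some $X^*$, so $r$ is invertible.
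\end{proof}

\begin{proposition} \label{prop:alpha}
The following statements hold.
\begin{enumerate}[\upshape (a)]
\item The category $\cE_\cC(\cM)$ is finite, and $\Phi$ is exact and faithful.

\smallskip

\item There is a bijection $\alpha: T(\tC) \to \End(\Phi)$ given by
\[
\alpha(t)_{(N,\xi)}(g) = \xi \, (\tC \act g) \, t, \qquad \text{for } g \in \Hom_\cM(P,N).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
As $(\tC \act -)$ is exact, $\tC$-modules form an abelian category whose forgetful functor to $\cM$ is exact and faithful. So this category is locally finite, and $\Phi$ is exact and faithful. The free module $\tC \act P$ represents $\Phi$, with $g: P \to N$ corresponding to the module map $\xi \, (\tC \act g)$. It is therefore a projective generator, which proves (a). Part (b) is the Yoneda lemma, since $\Phi(\tC \act P) = T(\tC)$.
\end{proof}

\subsection{The Deligne product} \label{ss:beta}

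\begin{proposition} \label{prop:beta}
The following statements hold.
\begin{enumerate}[\upshape (a)]
\item The functor $\Phi G_\cM: \cM \boxtimes \cD \to \FdVec$ is exact and faithful.

\smallskip

\item There is a bijection $\beta: T(\tEM) \to \End(\Phi G_\cM)$ given by
\[
\beta(t)_{M \boxtimes F}(g) = (a_M)^F \, (\tEM \act g) \, t, \qquad \text{for } g \in \Hom_\cM(P,F(M)).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The right exact functor $\Phi G_\cM$ corresponds under (F2) to the bifunctor
\[
\Psi(M,F) := \Hom_\cM(P,F(M)).
\]

(a) By (F4), $\Psi$ is exact in each variable, so $\Phi G_\cM$ is exact. Suppose that $F(M) = 0$ with $M \neq 0$. Then the exact functor $F$ kills each $X \act M$, hence each simple object by (F5), and so $F = 0$. Thus $\Phi G_\cM$ kills no simple object $M \boxtimes F$, and is faithful.

\smallskip

(b) Fix $M \in \cM$. The functor $L_M := \iHom(M,-) \act P$ lies in $\cD$ by (F3) and (F4). We claim that it represents $\Psi(M,-)$. A module transformation $(- \act P) \Rightarrow F(- \act M)$ between functors $\cC \to \cM$ amounts to its component $g \in \Psi(M,F)$ at $\one$, the component at $X$ being $s_{X,M}^{-1} (X \act g)$. By (F3), the adjunction $(- \act M) \dashv \iHom(M,-)$ is one of module functors. Taking mates therefore matches such transformations bijectively with module transformations $L_M \Rightarrow F$, naturally in $F$. This proves the claim, and the mate attached to $g$ has components
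\[
\widehat{g}_N = F(\varepsilon_{M,N}) \; s^{-1}_{\iHom(M,N),M} \; \bigl(\iHom(M,N) \act g\bigr).
\]

Now $\Psi(N,L_M) = T(\iHom(M,N))$, so the Yoneda lemma in $\cD$ gives bijections
\[
T\bigl(\iHom(M,N)\bigr) \overset{\sim}{\longrightarrow} \Nat\bigl(\Psi(M,-), \Psi(N,-)\bigr), \qquad t \mapsto [\, g \mapsto \widehat{g}_N \, t \,].
\]
They are natural in $N$ and $M$, because $\varepsilon_{M,N}$ is natural in $N$ and dinatural in $M$. Set $N = M$ and take the end. With Lemma~\ref{lem:T} and (F2), we obtain
\[
T(\tEM) \; \cong \; \textstyle \int_{M} T\bigl(\iHom(M,M)\bigr)
\; \cong \; \int_{M} \Nat\bigl(\Psi(M,-), \Psi(M,-)\bigr)
\; = \; \End(\Psi) \; \cong \; \End(\Phi G_\cM).
\]
This composite sends $t$ to $[\, g \mapsto \widehat{g}_M \, (\pi_\cM(M) \act P) \, t \,]$, which is $\beta(t)$ by the naturality of $s$.
\end{proof}


\section{Proof of the main theorem}

\begin{theorem} \label{thm:main}
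Under Hypothesis~\ref{hyp}, the braided module category $\cM$ is nondegenerate if and only if it is factorizable.
\end{theorem}

We first restate the definition of $\theta_\cM$ in terms of actions.

\begin{lemma} \label{lem:theta}
For $M \in \cM$ and $F \in \cD$, the $\tC$-action on $G_\cM(M \boxtimes F)$ is $(a_M)^F \, (\theta_\cM \act F(M))$.
\end{lemma}

\begin{proof}
The definitions of $b$ and $u_M$ give
\[
(Y \act \varepsilon_{M,M}) (\widetilde{e}_{Y,M} \act M) = e_{Y,M} \, (Y \act \varepsilon_{M,M}), \qquad \varepsilon_{M,M} \, (u_M \act M) = \id_M.
\]
So, applying $(- \act M)$ to \eqref{eq:omega} and composing with $X \otimes X^* \act \varepsilon_{M,M}$ yields
\[
(\pi_\cC(X) \act a_M) \, (\omega_\cM \act M) = (X \act e_{X^*,M}) \, (\coev_X \act M).
\]
Put $Y = X^*$, so that $\iota(Y) = \pi_\cC(X)^*$. Then:
\begin{align*}
a_M \, \bigl(\theta_\cM \, \iota(Y) \act M\bigr)
&= (\ev_{X \otimes X^*} \act M) \, \bigl(Y^* \otimes Y \act (\pi_\cC(X) \act a_M)(\omega_\cM \act M)\bigr)\\
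&= (\ev_{X \otimes X^*} \act M) \, \bigl(Y^* \otimes Y \act (X \act e_{Y,M})(\coev_X \act M)\bigr)\\
&= (\ev_Y \act M) \, (Y^* \act e_{Y,M}).
\end{align*}
The first equality uses the definitions of $\theta_\cM$ and of a dual morphism, and the last is the zigzag identity for $X$. As every object is isomorphic to some $X^*$, this is \eqref{eq:xi} for $r = e_{-,M}$ and $\xi = a_M \, (\theta_\cM \act M)$. Now apply $(-)^F$ and use \eqref{eq:transport}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t \in T(\tC)$ and $g: P \to F(M)$. By Lemma~\ref{lem:theta},
\begin{align*}
\alpha(t)_{G_\cM(M \boxtimes F)}(g)
&= (a_M)^F \, (\theta_\cM \act F(M)) \, (\tC \act g) \, t\\
&= (a_M)^F \, (\tEM \act g) \, (\theta_\cM \act P) \, t
\; = \; \beta\bigl(T(\theta_\cM)(t)\bigr)_{M \boxtimes F}(g).
\end{align*}
By (F2), an endomorphism of $\Phi G_\cM$ is determined on the objects $M \boxtimes F$, so the square \eqref{eq:square} commutes. Its vertical arrows are bijective by Propositions~\ref{prop:alpha}(b) and~\ref{prop:beta}(b). Its top arrow is $T(\theta_\cM)$, which is bijective if and only if $\cM$ is nondegenerate [Lemma~\ref{lem:T}]. By Propositions~\ref{prop:alpha}(a) and~\ref{prop:beta}(a), Lemma~\ref{lem:Morita} applies to $G_\cM$ and $\Phi$. So the bottom arrow is bijective if and only if $\cM$ is factorizable.
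\end{proof}

\begin{remark}
The introduction of \cite{WY} asks that $G_\cM$ be an equivalence of braided module categories. This is the same condition as Definition~\ref{def:fact}, because $G_\cM$ is always a braided module functor. Indeed, $\cM \boxtimes \cD$ takes its action and braiding from the first factor. In $\cE_\cC(\cM)$, the braiding at $(N,r)$ is $r$, and $Y \act (N,r)$ has the reflection $(c_{Y,X} \act N)(Y \act r_X)(c_{X,Y} \act N)$. Applying $(-)^F$ to \eqref{eq:braiding} shows that $s_{Y,M}$ is an isomorphism $G_\cM((Y \act M) \boxtimes F) \to Y \act G_\cM(M \boxtimes F)$ in $\cE_\cC(\cM)$. These isomorphisms satisfy the module functor axioms since $s$ does, and they intertwine the braidings by the definition of $(e_{Y,M})^F$.
\end{remark}


\end{document}
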